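\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

\title{Weak spin measurements destroy the logarithmic entanglement of the critical Ising chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We measure the order parameter weakly at every site of the ground state of the critical transverse-field Ising chain, with outcomes drawn according to Born's rule. We prove that the logarithmic entanglement of the ground state does not survive, however weak the measurement. The mean R\'enyi entropies of index $\alpha>1$ satisfy an area law with an explicit constant. In the thermodynamic limit, the Schmidt spectrum of an interval of length $L$ is tight and its mean von Neumann entropy is $o(\log L)$. The effective central charge is therefore zero for every $\alpha\ge1$. The proof bounds the entanglement by a first moment, which is finite because the critical Ising model with a free boundary has boundary spin exponent $1/2$.
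\end{abstract}

\section{Introduction}

\subsection{Motivation}

Ground states of gapped spin chains obey an area law: the entanglement entropy of an interval is bounded in terms of the gap \cite{Has07} (see also \cite{GOS08} for the Ising chain in a strong field). At a critical point, the entropy of an interval of length $L$ grows instead like $\frac c3\log L$, where $c$ is the central charge \cite{VLRK03,CC04}. For the Ising chain, $c=\frac12$.

Garratt, Weinstein and Altman \cite{GWA23} observed that one round of weak local measurements can change the long-distance structure of a critical state. The Ising chain has since become a main test case \cite{WSAG23,YMJ23,MSLMA23,PL24}. When the outcomes are distributed according to Born's rule, the physics literature distinguishes two situations:
\begin{itemize}
\item measurements that respect the spin-flip symmetry, such as those of the transverse spin, preserve the free-fermion structure. Replica computations and simulations indicate that they leave the coefficient of the logarithm unchanged \cite{WSAG23,YMJ23};
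\item measurements of the order parameter break the free-fermion structure and are a relevant perturbation. Scaling arguments then do not say where the renormalization flow ends.
\end{itemize}
We study the second situation, for which there are two scenarios. The flow may stop at a fixed point of intermediate strength, at which a logarithm persists with a new coefficient, called the \emph{effective central charge}. Patil and Ludwig \cite{PL24} found fixed points of intermediate strength by an $\ep$-expansion, both for this problem and for the tricritical chain, but the expansion parameter is not small in the Ising case. Alternatively, the flow may continue up to the projective measurement, which produces a product state. To the best of our knowledge, the question had not been decided rigorously for any measurement strength short of the projective one.

We show that the effective central charge vanishes at every strength. The argument uses neither replicas nor a renormalization scheme. It rests on two estimates that match exactly:
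\begin{itemize}
\item in the classical spin system given by the squared amplitudes of the ground state, spins at distance $r$ interact with strength at most $3/r$, whatever the values of the other spins;
\item after the measurement, the mean truncated two-point function is summable.
\end{itemize}
The first estimate comes from the boundary exponent $1/2$ of the Ising model, through an inequality of Ding, Song and Sun \cite{DSS23}. The factor $1/r$ compensates the number of pairs at distance $r$ that straddle a cut, so that the second estimate bounds the information shared by the two sides.

\subsection{Definition of the model}

Throughout, $N\ge4$ is even and $\T_N:=\mathbb Z/N\mathbb Z$. We represent $r\in\T_N$ by an integer in $(-N/2,N/2]$, so that $|r|$ is its distance to $0$. For a finite set $V$, let $\Omega_V:=\{-1,+1\}^V$. A \emph{state} on $V$ is a unit vector of $\ell^2(\Omega_V)$. If $m$ is a probability measure on $\Omega_V$, then $\sqrt m$ is a state.

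\paragraph{Definition of the critical chain}
Let $Z_x$ be the multiplication by $\tau_x$ on $\ell^2(\Omega_{\T_N})$, and let $X_x$ be the operator that flips $\tau_x$. The Hamiltonian of the critical transverse-field Ising chain is
\[
H:=-\sum_{x\in\T_N}Z_xZ_{x+1}-\sum_{x\in\T_N}X_x .
\]
By the Perron--Frobenius theorem, it has a unique ground state $\psi$ with positive entries. We set $\mu(\tau):=\psi(\tau)^2$. This is a rotation-invariant probability measure on $\Omega_{\T_N}$.

\paragraph{Definition of the measurement}
Fix a \emph{strength} $\gamma\in(0,1)$. The weak measurement of all the $Z_x$ has outcomes $s\in\Omega_{\T_N}$ and Kraus operators
\[
K_s:=\prod_{x\in\T_N}\Big(\frac{1+\gamma s_xZ_x}{2}\Big)^{1/2}.
\]
The outcome $s$ occurs with probability $\|K_s\psi\|^2$, and the state then becomes $\psi_s:=K_s\psi/\|K_s\psi\|$. Equivalently, consider the pair $(\tau,s)$ with law
\begin{equation}\label{eq:joint}
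\mathbb P[\tau,s]:=\mu(\tau)\prod_{x\in\T_N}\frac{1+\gamma s_x\tau_x}2 .
\end{equation}
Then $s$ has the Born distribution, and $\psi_s=\sqrt{\mu_s}$, where $\mu_s:=\mathbb P[\tau=\cdot\,|\,s]$. We write $\E$ for the expectation under $\mathbb P$, and set
\[
\chi:=\frac{1-\gamma^2}{\gamma^2}.
\]

\paragraph{Definition of the entanglement entropies}
For a state $\varphi$ on $V$ and a set $A\subset V$, let $\lambda_1(A,\varphi)\ge\lambda_2(A,\varphi)\ge\dots$ be the eigenvalues of the reduced density matrix of $\varphi$ on $A$. They are called the \emph{Schmidt weights}. The R\'enyi entropy of index $\alpha$ is
\[
S_\alpha(A,\varphi):=\frac1{1-\alpha}\log\sum_i\lambda_i(A,\varphi)^\alpha .
\]
The limiting cases are the von Neumann entropy $S_1=-\sum_i\lambda_i\log\lambda_i$ and $S_\infty=-\log\lambda_1$. We write $A_L:=\{1,\dots,L\}$.

\subsection{Main results}

Our first result is uniform in the size of the system and in the size of the region.

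\begin{theorem}[Area law for the R\'enyi entropies]\label{thm:renyi}
For every $\gamma\in(0,1)$, every $N$, and every set $A\subset\T_N$ that is a union of $k$ arcs,
\[
\E[S_\infty(A,\psi_s)]\le 3k\chi
\qquad\text{and}\qquad
\E[S_\alpha(A,\psi_s)]\le\frac{\alpha}{\alpha-1}\,3k\chi\quad\text{for all }\alpha>1 .
\]
\end{theorem}

The right-hand sides must diverge as $\gamma\to0$, since the entropies of $\psi$ are unbounded. We do not expect the rate $\gamma^{-2}$ to be optimal.

The theorem says that the largest Schmidt weight is of order one. The next one shows that a bounded number of Schmidt weights carry almost all the mass.

\begin{theorem}[Tightness of the Schmidt spectrum]\label{thm:tight}
For every $\gamma\in(0,1)$ and $\ep>0$, there exists $D=D(\gamma,\ep)$ such that for every $L\ge1$,
\[
\limsup_{N\to\infty}\E\Big[\sum_{i>D}\lambda_i(A_L,\psi_s)\Big]\le\ep .
\]
\end{theorem}

This allows us to reach the index $\alpha=1$.

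\begin{theorem}[Vanishing of the effective central charge]\label{thm:vN}
For every $\gamma\in(0,1)$,
\[
\lim_{L\to\infty}\ \frac1{\log L}\ \limsup_{N\to\infty}\E[S_1(A_L,\psi_s)]=0 .
\]
\end{theorem}

We expect the mean von Neumann entropy to be bounded as well. We do not prove this, and our argument gives no rate in Theorem~\ref{thm:vN}.

The last result concerns decoherence, whose effect on critical states was studied with field-theoretic and numerical methods by Zou, Sang and Hsieh \cite{ZSH23}. For $p\in(0,\frac12)$, let $\varrho_p$ be the density matrix obtained from $|\psi\rangle\langle\psi|$ by applying the dephasing channel $\varrho\mapsto(1-p)\varrho+pZ_x\varrho Z_x$ at every site $x$. The \emph{entanglement of formation} $E_F(A,\varrho)$ is the infimum of $\sum_jp_jS_1(A,\varphi_j)$ over all convex decompositions $\varrho=\sum_jp_j|\varphi_j\rangle\langle\varphi_j|$.

\begin{corollary}[Dephasing]\label{cor:deph}
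For every $p\in(0,\frac12)$, we have $\limsup_{N\to\infty}E_F(A_L,\varrho_p)=o(\log L)$ as $L\to\infty$.
\end{corollary}

\paragraph{Organization}
Section~\ref{sec:background} recalls the correlation inequalities and the exact formulas that we use. Section~\ref{sec:prelim} contains the two estimates announced above, together with a general inequality that combines them. Theorem~\ref{thm:renyi} is proved in Section~\ref{sec:renyi}, and the other results in Section~\ref{sec:vN}.

\section{Background}\label{sec:background}

\subsection{Correlation inequalities}

For $f:\Omega_V\to\mathbb R$ and distinct $x,y\in V$, define the mixed difference
\[
\nabla_{xy}f(\tau):=\frac14\sum_{a,b\in\{\pm1\}}ab\,f(\tau^{a,b}),
\]
where $\tau^{a,b}$ equals $a$ at $x$, equals $b$ at $y$, and agrees with $\tau$ elsewhere. For instance, $\nabla_{xy}(\tau_x\tau_y)=1$. We call a probability measure $m$ on $\Omega_V$ \emph{ferromagnetic} if it is strictly positive and $\nabla_{xy}\log m\ge0$ for all $x\ne y$. This is equivalent to the FKG lattice condition.

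\paragraph{Positive association}
A ferromagnetic measure $m$ has the following standard properties, see \cite{FKG71,KR80} and \cite[Chapter 2]{Gri06}:
\begin{itemize}
\item[(P1)] increasing functions have non-negative covariance under $m$;
\item[(P2)] the measure $m[\,\cdot\,|\,\tau_R]$ is ferromagnetic on $\Omega_{V\setminus R}$ for every $R\subset V$;
\item[(P3)] if $f$ is increasing, then $m[f\,|\,\tau_R]$ is an increasing function of $\tau_R$.
\end{itemize}
By (P1) and (P3), the covariance of $m[\tau_x|\tau_R]$ and $m[\tau_y|\tau_R]$ is non-negative. The law of total covariance therefore shows that revealing spins lowers covariances on average:
\begin{equation}\label{eq:reveal}
0\le m\big[\Cov_m(\tau_x,\tau_y\,|\,\tau_R)\big]\le\Cov_m(\tau_x,\tau_y).
\end{equation}

\paragraph{Covariances in an arbitrary field}
For $h\in\mathbb R^V$, let $m^h$ be the probability measure proportional to $m(\tau)\exp(\sum_xh_x\tau_x)$. In the next statement, the lower bound is the FKG inequality, and the upper bound is due to Ding, Song and Sun. The field may take both signs.

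\begin{theorem}[\cite{FKG71,DSS23}]\label{thm:DSS}
Let $m$ be proportional to $\exp(\sum_{\{x,y\}}J_{xy}\tau_x\tau_y)$ on $\Omega_V$, with all $J_{xy}\ge0$. For every $h\in\mathbb R^V$ and all $x,y\in V$,
\[
0\le\Cov_{m^h}(\tau_x,\tau_y)\le m[\tau_x\tau_y].
\]
\end{theorem}

\subsection{Exact formulas for the ground state}

We need two consequences of the solution of the chain by the Jordan--Wigner transformation \cite{LSM61,Pfe70}. Let $\one$ denote the constant function equal to $1$.

\paragraph{Two-particle amplitudes}
For $1\le j\le N/2$, set $k_j:=(2j-1)\pi/N$ and $t_j:=\tan\frac{\pi-k_j}4$. Let $c_x^*$, $0\le x<N$, be the Jordan--Wigner creation operators with vacuum $\one$, and let $\hat c^*_k:=N^{-1/2}\sum_xe^{-ikx}c_x^*$. The ground state is proportional to
\[
\exp\Big(\pm i\sum_{j=1}^{N/2}t_j\,\hat c^*_{k_j}\hat c^*_{-k_j}\Big)\one,
\]
where the sign depends on conventions. Since $c_x^*c_y^*\one=\pm Z_xZ_y\one$, reading off the two-particle component gives, for $0<r<N$,
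\begin{equation}\label{eq:amplitude}
g_N(r):=\frac{\sum_\tau\tau_0\tau_r\,\psi(\tau)}{\sum_\tau\psi(\tau)}
=\Big|\frac2N\sum_{j=1}^{N/2}t_j\sin(k_jr)\Big| .
\end{equation}
Here we used that the left-hand side is non-negative, which will also be clear from the proof of Proposition~\ref{prop:interaction}.

\paragraph{Reduced density matrices}
As $N\to\infty$, the reduced density matrix of $\psi$ on $A_L$ converges to a matrix $\rho_L$. In particular, the marginals of $\mu$ on finite intervals converge. The spectrum of $\rho_L$ is described as follows \cite{VLRK03}. Let $\Gamma$ be the antisymmetric orthogonal operator on $\ell^2(\mathbb Z)$ with entries
\begin{equation}\label{eq:Gamma}
\Gamma_{mn}:=\frac{1-(-1)^{n-m}}{\pi(n-m)}\quad(m\neq n),\qquad\Gamma_{nn}:=0 .
\end{equation}
Let $\pm i\nu_1,\dots,\pm i\nu_L$ be the eigenvalues of its restriction to $\{1,\dots,2L\}$. Then the eigenvalues of $\rho_L$ are the $2^L$ products $\prod_j\frac12(1\pm\nu_j)$.

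\section{Preliminaries on the measured state}\label{sec:prelim}

\subsection{A uniform bound on the interaction}

The measure $\mu$ has multi-spin interactions of infinite range. We control them through the effective coupling between two spins when all the others are fixed.

\begin{proposition}[Decay of the interaction]\label{prop:interaction}
For all distinct $x,y\in\T_N$ and every $\tau$,
\[
0\le\nabla_{xy}\log\mu(\tau)\le\frac3{|x-y|}.
\]
The same holds for $\mu_s$, for every outcome $s$.
\end{proposition}

The idea is to work with $\psi$ rather than $\psi^2$. Once normalized, $\psi$ is the law of the boundary spins of an Ising model on a half-cylinder with free boundary conditions. Fixing boundary spins amounts to applying infinite fields, and Theorem~\ref{thm:DSS} allows us to remove them.

\begin{proof}
Let $\nu:=\psi/\sum_\tau\psi(\tau)$. By the Trotter formula and the Perron--Frobenius theorem, $\nu$ is the limit, as $M\to\infty$ and then $t\to\infty$, of the probability measures proportional to
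\[
\big(e^{\delta\sum_xZ_xZ_{x+1}}\,e^{\delta\sum_xX_x}\big)^M\one,\qquad\delta:=t/M .
\]
The entries of the $2\times2$ matrix $e^{\delta X}$ are proportional to $e^{Kab}$, where $a,b\in\{\pm1\}$ and $K:=\frac12\log\coth\delta>0$. Each of these measures is thus the marginal on the last row of a zero-field ferromagnetic Ising model on $\T_N\times\{0,\dots,M\}$. Apply Theorem~\ref{thm:DSS} with a field supported on that row, and pass to the limit. We obtain
\begin{equation}\label{eq:covnu}
0\le\Cov_{\nu^h}(\tau_x,\tau_y)\le\nu[\tau_x\tau_y]=g_N(|x-y|)\qquad\text{for all }h\in\mathbb R^{\T_N}.
\end{equation}
Fix $\tau$ and set $J:=\nabla_{xy}\log\psi(\tau)$. Under $\nu$, conditionally on the spins outside $\{x,y\}$ being those of $\tau$, the pair of spins at $x$ and $y$ has a law proportional to $\exp(Jab+ua+vb)$ for some $u,v\in\mathbb R$. In \eqref{eq:covnu}, take $h_x=-u$ and $h_y=-v$, and let $h_z\to\tau_z\cdot\infty$ for $z\ne x,y$. The covariance converges to $\tanh J$, so that
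\begin{equation}\label{eq:tanh}
0\le\tanh J\le g_N(|x-y|).
\end{equation}

We now estimate $g_N(r)$ for $1\le r\le N/2$. The sequence $(t_j)$ is decreasing and takes values in $(0,1)$. Moreover, for every $n$,
\[
0\le\sum_{j=1}^n\sin(k_jr)=\frac{\sin^2(n\pi r/N)}{\sin(\pi r/N)}\le\frac N{2r}.
\]
Summation by parts in \eqref{eq:amplitude} gives $g_N(r)\le1/r$. Also, $\tan w\le4w/\pi$ on $[0,\pi/4]$, whence
\[
g_N(r)\le\frac2N\sum_{j=1}^{N/2}\Big(1-\frac{k_j}\pi\Big)=\frac12 .
\]
By convexity, $\tanh^{-1}w\le w\log3$ on $[0,\frac12]$. Hence \eqref{eq:tanh} yields $0\le J\le(\log3)/|x-y|$. The claim for $\mu$ follows from $\log\mu=2\log\psi$ and $2\log3<3$. Finally, $\log\mu_s-\log\mu$ is a sum of functions of one spin, and $\nabla_{xy}$ annihilates such functions.
\end{proof}

\subsection{Mutual information and covariances}

Let $m$ be a strictly positive probability measure on $\Omega_V$, and let $V=A\sqcup B\sqcup R$. Define
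\begin{equation}\label{eq:markov}
\widetilde m(\tau):=m(\tau_R)\,m(\tau_A|\tau_R)\,m(\tau_B|\tau_R),\qquad
I_m(A:B\,|\,R):=m\big[\log(m/\widetilde m)\big].
\end{equation}
The second quantity is the conditional mutual information. We omit $R$ from the notation when it is empty.

\begin{proposition}[Decoupling inequality]\label{prop:decoupling}
Assume that $m$ is ferromagnetic, and that $\nabla_{xy}\log m\le\kappa_{xy}$ everywhere, for all $x\in A$ and $y\in B$. Then
\[
I_m(A:B\,|\,R)\le\sum_{x\in A,\,y\in B}\kappa_{xy}\Cov_m(\tau_x,\tau_y).
\]
\end{proposition}

The statement is in the spirit of Newman's inequality \cite{New80}, according to which covariances control the dependence between associated variables. The proof applies to the function $\log m$ the known principle that association implies a supermodular comparison with independent variables, see e.g.\ \cite{CV04}. We include the short argument.

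\begin{proof}
We first treat the case $R=\emptyset$, where $\widetilde m$ is the product of the marginals on $A$ and $B$. Set
\[
\Psi(\tau):=\sum_{x\in A,\,y\in B}\kappa_{xy}\tau_x\tau_y-\log m(\tau),
\]
and view $\Psi$ as a function of the pair $(\tau_A,\tau_B)$. By assumption, $\nabla_{xy}\Psi\ge0$ for $x\in A$ and $y\in B$. Raising the spins one at a time, we deduce that
\begin{equation}\label{eq:super}
\Psi(a,b)+\Psi(a',b')\ge\Psi(a,b')+\Psi(a',b)\qquad\text{whenever }a\ge a'\text{ and }b\ge b'.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
m[\Psi]\ge\widetilde m[\Psi].
\end{equation}
Identify $V$ with $\{1,\dots,n\}$. For $u\in[0,1]^n$, define $T(u)\in\Omega_V$ recursively by declaring that $T_i(u)=+1$ if and only if
\[
u_i>m\big[\tau_i=-1\,\big|\,\tau_j=T_j(u)\text{ for all }j<i\big].
\]
The map $T$ is non-decreasing by (P3), and it sends the uniform measure to $m$. Let
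\[
\Theta(u,v):=\Psi\big(T(u)_A,T(v)_B\big).
\]
Take $U,U'$ independent and uniform on $[0,1]^n$, and set $U^{(i)}:=(U'_1,\dots,U'_i,U_{i+1},\dots,U_n)$. The mean of $\Theta(U,U^{(i)})$ equals $m[\Psi]$ for $i=0$ and $\widetilde m[\Psi]$ for $i=n$. It therefore suffices to show that this mean is non-increasing in $i$.

Fix all the coordinates except $U_i$ and $U_i'$. Let $\theta(p,q)$ be the value of $\Theta(U,U^{(i)})$ when the $i$-th coordinates of its two arguments are replaced by $p$ and $q$. Then $\Theta(U,U^{(i-1)})=\theta(U_i,U_i)$ and $\Theta(U,U^{(i)})=\theta(U_i,U_i')$. Since $T$ is non-decreasing, \eqref{eq:super} gives
\[
\theta(p,p)+\theta(q,q)\ge\theta(p,q)+\theta(q,p)\qquad\text{for all }p,q\in[0,1].
\]
Integrating over $p$ and $q$ proves the desired monotonicity, and \eqref{eq:claim} follows.

Inequality \eqref{eq:claim} can be rewritten as
\[
m[\log m]-\widetilde m[\log m]\le\sum_{x\in A,\,y\in B}\kappa_{xy}\Cov_m(\tau_x,\tau_y).
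\]
The function $\log\widetilde m$ is the sum of a function of $\tau_A$ and a function of $\tau_B$, so it has the same mean under $m$ and $\widetilde m$. The left-hand side is thus equal to
\[
m\big[\log(m/\widetilde m)\big]+\widetilde m\big[\log(\widetilde m/m)\big].
\]
The first term is $I_m(A:B)$, and the second is a relative entropy, hence non-negative. This settles the case $R=\emptyset$.

For general $R$, the measure $m[\,\cdot\,|\,\tau_R]$ is ferromagnetic by (P2) and satisfies the same bounds on its mixed differences. Apply the previous case to it, average over $\tau_R$, and use \eqref{eq:reveal}.
\end{proof}

\subsection{Summability of the correlations}

Define the mean truncated two-point function of the measured state and its upper limit by
\[
C_N(r):=\E\big[\Cov_{\mu_s}(\tau_0,\tau_r)\big],\qquad\overline C(r):=\limsup_{N\to\infty}C_N(r).
\]

\begin{proposition}[Finite susceptibility]\label{prop:susc}
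For every $\gamma\in(0,1)$ and every $N$, the function $C_N$ is non-negative, and
\[
\sum_{r\in\T_N}C_N(r)\le\chi,\qquad\sum_{r\in\mathbb Z}\overline C(r)\le\chi .
\]
\end{proposition}

The reason is that the outcomes provide an unbiased estimator of the magnetization whose errors are conditionally independent. The same comparison with a linear estimator is used in the theory of stochastic localization \cite{Eld20,EM22}. Positive association then turns a bound on a variance into a bound on a sum of non-negative terms.

\begin{proof}
Non-negativity follows from Proposition~\ref{prop:interaction} and (P1). Given $\tau$, the variables $s_x/\gamma$ are independent, with mean $\tau_x$ and variance $\chi$. Conditional expectation minimizes the mean square error, so for every $W\subset\T_N$,
\begin{equation}\label{eq:estimator}
\sum_{x,y\in W}\E\big[\Cov(\tau_x,\tau_y\,|\,s_W)\big]
=\E\Big[\Var\Big(\sum_{x\in W}\tau_x\,\Big|\,s_W\Big)\Big]
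\le\E\Big[\Big(\sum_{x\in W}\Big(\tau_x-\frac{s_x}\gamma\Big)\Big)^2\Big]=\chi|W| .
\end{equation}
The choice $W=\T_N$ and rotation invariance give the first inequality.

For the second one, fix $W=\{1,\dots,n\}$. The law \eqref{eq:joint} of $(\tau,s)$ is a ferromagnetic measure on $2N$ spins. Apply \eqref{eq:reveal} to this law conditioned on $s_W$, revealing the remaining outcomes. After averaging over $s_W$, we get
\[
C_N(y-x)\le\E\big[\Cov(\tau_x,\tau_y\,|\,s_W)\big]\qquad\text{for all }x,y\in W.
\]
The right-hand side is a continuous function of the marginal of $\mu$ on $W$, so it converges as $N\to\infty$. Together with \eqref{eq:estimator}, this implies that
\[
\sum_{|r|<n}\Big(1-\frac{|r|}n\Big)\overline C(r)=\frac1n\sum_{x,y\in W}\overline C(y-x)\le\chi .
\]
We conclude by monotone convergence as $n\to\infty$.
\end{proof}

\section{The area law: proof of Theorem~\ref{thm:renyi}}\label{sec:renyi}

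We pass from classical information to entanglement with the next lemma. The case $R\neq\emptyset$ will be needed in Section~\ref{sec:vN}.

\begin{lemma}[Approximation by states of small rank]\label{lem:rank}
Let $m$ be a strictly positive probability measure on $\Omega_V$, and let $V=A\sqcup B\sqcup R$. Then
\[
\sum_{i\le2^{|R|}}\lambda_i(A\cup R,\sqrt m)\ge\exp\big(-I_m(A:B\,|\,R)\big).
\]
\end{lemma}

\begin{proof}
Recall $\widetilde m$ from \eqref{eq:markov}. Splitting according to the value of $\tau_R$, we see that $\sqrt{\widetilde m}$ is a sum of $2^{|R|}$ products of a function of $\tau_{A\cup R}$ and a function of $\tau_B$. By the Eckart--Young theorem, the squared overlap of $\sqrt m$ with such a state is at most the sum of the $2^{|R|}$ largest Schmidt weights of $\sqrt m$. On the other hand, Jensen's inequality gives
\[
\big\langle\sqrt m,\sqrt{\widetilde m}\big\rangle=m\Big[\exp\Big(-\frac12\log\frac m{\widetilde m}\Big)\Big]\ge\exp\Big(-\frac12I_m(A:B\,|\,R)\Big).\qedhere
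\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:renyi}]
Let $B:=\T_N\setminus A$. Lemma~\ref{lem:rank} with $R=\emptyset$, followed by Propositions~\ref{prop:interaction} and~\ref{prop:decoupling}, shows that for every outcome $s$,
\[
S_\infty(A,\psi_s)\le I_{\mu_s}(A:B)\le\sum_{x\in A,\,y\in B}\frac3{|x-y|}\Cov_{\mu_s}(\tau_x,\tau_y).
\]
Since $A$ is a union of $k$ arcs, there are at most $k|r|$ points $x\in A$ such that $x+r\in B$. Averaging over $s$ and using Proposition~\ref{prop:susc}, we find that
\[
\E[S_\infty(A,\psi_s)]\le\sum_{r\in\T_N\setminus\{0\}}k|r|\cdot\frac3{|r|}\cdot C_N(r)\le3k\chi .
\]
For $\alpha>1$, the inequality $\sum_i\lambda_i^\alpha\ge\lambda_1^\alpha$ gives $S_\alpha\le\frac\alpha{\alpha-1}S_\infty$, which concludes the proof.
\end{proof}

\begin{remark}
The same proof applies when each $Z_x$ is measured projectively with probability $q\in(0,1)$, independently of the others. In \eqref{eq:estimator}, replace $s_x/\gamma$ by $\tau_x/q$ at measured sites and by $0$ elsewhere. Then apply Proposition~\ref{prop:decoupling} and Lemma~\ref{lem:rank} to the conditional law of the unmeasured spins. Theorem~\ref{thm:renyi} follows with $\chi=(1-q)/q$.
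\end{remark}

\section{The von Neumann entropy: proofs of Theorems~\ref{thm:tight} and~\ref{thm:vN}}\label{sec:vN}

\subsection{Proof of Theorem~\ref{thm:tight}}

We condition on the spins close to the two ends of the interval. This multiplies the rank by a bounded factor, and it leaves only the tail of the convergent series of Proposition~\ref{prop:susc}.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
By Proposition~\ref{prop:susc}, we may choose $\ell=\ell(\gamma,\ep)$ such that $3\sum_{|r|>\ell}\overline C(r)\le\ep$. Set $D:=4^\ell$. If $L\le2\ell$, there are at most $D$ non-zero Schmidt weights and there is nothing to prove. Otherwise, for $N>L$, let
\[
A:=\{\ell+1,\dots,L-\ell\},\qquad R:=A_L\setminus A,\qquad B:=\T_N\setminus A_L .
\]
Lemma~\ref{lem:rank}, the inequality $1-e^{-t}\le t$, and Propositions~\ref{prop:interaction} and~\ref{prop:decoupling} give
\[
\sum_{i>D}\lambda_i(A_L,\psi_s)\le I_{\mu_s}(A:B\,|\,R)\le\sum_{x\in A,\,y\in B}\frac3{|x-y|}\Cov_{\mu_s}(\tau_x,\tau_y).
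\]
Every pair in the last sum is at distance larger than $\ell$, and at most $\min\{|r|,L\}$ of these pairs satisfy $y-x=r$. Hence, for every $M>\ell$ and every $N>2M$,
\[
\E\Big[\sum_{i>D}\lambda_i(A_L,\psi_s)\Big]\le3\sum_{\ell<|r|\le M}C_N(r)+\frac{3L}M\chi .
\]
Let $N$ tend to infinity, and then $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vN}}

Tightness alone does not control the entropy, since a small mass could be spread over exponentially many Schmidt weights. We exclude this by comparing with the ground state. For a state $\varphi$, set
\[
Q(\varphi):=\sum_i\sqrt{\lambda_i(A_L,\varphi)} .
\]
This is the trace norm of $\varphi$, seen as a matrix indexed by $\Omega_{A_L}\times\Omega_{\T_N\setminus A_L}$. Note that $Q(\varphi)\ge1$.

The first part of the next lemma is an instance of the monotonicity of entanglement under local operations \cite{Vid00}. The second is a crude form of the logarithmic law for the ground state.

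\begin{lemma}[A priori bound on the Schmidt spectrum]\label{lem:Q}
For all $N>L\ge1$, we have $\E[Q(\psi_s)]\le Q(\psi)$. Furthermore,
\[
\lim_{N\to\infty}\log Q(\psi)\le1+\log L .
\]
\end{lemma}

\begin{proof}
Write the Schmidt decomposition $\psi=\sum_i\sqrt{\lambda_i}\,u_i\otimes v_i$. Write also $K_s=K'_{s'}\otimes K''_{s''}$, where $s'$ and $s''$ are the restrictions of $s$ to $A_L$ and to its complement. By the triangle inequality for the trace norm,
\[
\sqrt{\mathbb P[s]}\,Q(\psi_s)\le\sum_i\sqrt{\lambda_i}\,\|K'_{s'}u_i\|\,\|K''_{s''}v_i\| .
\]
Multiply by $\sqrt{\mathbb P[s]}$ and sum over $s$. For each $i$, we have $\sum_s\|K'_{s'}u_i\|^2\|K''_{s''}v_i\|^2=1$, so the Cauchy--Schwarz inequality gives the first claim.

As $N\to\infty$, the quantity $Q(\psi)$ converges to
\[
\operatorname{Tr}\rho_L^{1/2}=\prod_{j=1}^L\Big(\sqrt{\tfrac{1+\nu_j}2}+\sqrt{\tfrac{1-\nu_j}2}\Big)=\prod_{j=1}^L\Big(1+\sqrt{1-\nu_j^2}\Big)^{1/2}.
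\]
Let $P$ be the projection of $\ell^2(\mathbb Z)$ onto the coordinates $1,\dots,2L$. Since $\Gamma$ is orthogonal, the singular values of $P\Gamma(1-P)$ are the numbers $(1-\nu_j^2)^{1/2}$, each taken twice. Writing $\|\cdot\|_1$ for the trace norm, we obtain
\[
\log\operatorname{Tr}\rho_L^{1/2}\le\tfrac14\|P\Gamma(1-P)\|_1 .
\]
Split $P\Gamma(1-P)$ according to whether the column lies to the left or to the right of $\{1,\dots,2L\}$, and according to the two terms in the numerator of \eqref{eq:Gamma}. This gives four matrices. Up to relabelling and changing the signs of rows and columns, each of them is $\pi^{-1}\mathsf H$, where
\[
\mathsf H_{uv}:=\frac1{u+v+1}=\int_0^1t^ut^v\,dt,\qquad0\le u<2L,\quad v\ge0 .
\]
The integrand is a matrix of rank one. With $w:=1-t$, its trace norm is at most $\min\{2L,w^{-1}\}^{1/2}\,w^{-1/2}$. Integrating gives $\|\mathsf H\|_1\le2+\log(2L)$. Altogether,
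\[
\log\operatorname{Tr}\rho_L^{1/2}\le\frac{2+\log(2L)}\pi\le1+\log L .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vN}]
Fix $\ep>0$, and let $D$ be given by Theorem~\ref{thm:tight}. Set $\delta_s:=\sum_{i>D}\lambda_i(A_L,\psi_s)$. Divide the Schmidt weights of $\psi_s$ into the $D$ largest ones and the rest. This division contributes at most $\log2$ to the entropy, and the first group contributes at most $\log D$. If $\delta_s>0$, the entropy of the normalized second group is at most its R\'enyi entropy of index $\frac12$, which is at most $2\log(Q(\psi_s)/\sqrt{\delta_s})$. Since $\log2+\delta\log(1/\delta)\le2$ for $\delta\in(0,1]$, we get
\[
S_1(A_L,\psi_s)\le\log D+2\delta_s\log Q(\psi_s)+2 .
\]
Moreover, $\delta_s\le1$ and $\log t\le t$, so that
\[
\delta_s\log Q(\psi_s)\le\delta_s\log Q(\psi)+\frac{Q(\psi_s)}{Q(\psi)} .
\]
Taking expectations, and using Lemma~\ref{lem:Q} and Theorem~\ref{thm:tight}, we arrive at
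\[
\limsup_{N\to\infty}\E[S_1(A_L,\psi_s)]\le\log D+2\ep(1+\log L)+4 .
\]
The integer $D$ does not depend on $L$. Divide by $\log L$, let $L$ tend to infinity, and then let $\ep$ tend to $0$.
\end{proof}

We end with the consequence for dephasing.

\begin{proof}[Proof of Corollary~\ref{cor:deph}]
Choose $\gamma:=2\sqrt{p(1-p)}\in(0,1)$, so that $\sqrt{1-\gamma^2}=1-2p$. The dephasing channel at every site and the map $\varrho\mapsto\sum_sK_s\varrho K_s$ both multiply the entry $\varrho(\tau,\tau')$ by $(1-2p)^n$, where $n$ is the number of sites at which $\tau$ and $\tau'$ differ. Therefore
\[
\varrho_p=\sum_s\mathbb P[s]\,|\psi_s\rangle\langle\psi_s| .
\]
It follows that $E_F(A_L,\varrho_p)\le\E[S_1(A_L,\psi_s)]$, and Theorem~\ref{thm:vN} applies.
\end{proof}

\end{document}
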